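\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jt}{\langle\tau\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A necessary and sufficient condition for time regularity of local weak solutions of the heat equation on local Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

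\begin{document}
\maketitle

\begin{abstract}
We determine the symmetric regular local Dirichlet spaces on which the time derivative of every local weak solution of the heat equation is again a local weak solution. The criterion is that a distance of Agmon type, depending on a spectral parameter $\lambda$, grows faster than $\log\lambda$. Hou and Saloff-Coste obtained this regularity from a cut-off hypothesis together with a weak Gaussian bound. Their first hypothesis is strictly stronger than the criterion, and their second is strictly weaker, hence redundant. The criterion also gives time regularity for non-symmetric, time dependent forms. With no hypothesis on the space, the growth of the distance determines the exact number of time derivatives that solutions gain in the interior, and their exact Gevrey class.
\end{abstract}

\section{Introduction}

Let $(\E,\F)$ be a symmetric regular local Dirichlet form on $L^2(X,m)$, with generator $-P$ and semigroup $H_t$. The orbits $H_tu_0$ are analytic in $t>0$. A local weak solution of $(\partial_t+P)u=0$ on a cylinder $I\times U$ need not be such an orbit, and near the lateral boundary it may oscillate in time at arbitrarily high frequencies. Whether $\partial_tu$ has locally finite energy, and so is again a local weak solution, depends on how strongly these oscillations are damped before they reach the interior.

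For $P=-d^2/dx^2$, an oscillation of frequency $\lambda$ loses a factor $\exp(-r\sqrt{\lambda/2})$ over a distance $r$, and solutions are of Gevrey class $2$ in time. For general Dirichlet spaces, Hou and Saloff-Coste \cite[Theorem 4.1, Corollary 4.2]{HS1} proved that all time derivatives of local weak solutions are local weak solutions under two hypotheses, recalled in Section 3. These are the existence of nice cut-off functions, which we call (CO), and a weak $L^2$ Gaussian bound, which we call (G). This is the most general earlier result that we know, and the $L^\infty$ theory of \cite{HS2} builds on it.

Here we find the exact condition. For open sets $V\Subset W\Subset X$, let $d_\lambda(V,W)$ be the supremum of the numbers $D$ for which some $\psi\in\F$ equals $D$ on $V$, vanishes outside $W$, and satisfies
\[
\int_X v^2\,d\Gamma(\psi,\psi)\le \E(v,v)+\lambda\int_Xv^2\,dm\qquad\text{for all }v\in\F,
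\]
where $\Gamma$ is the energy measure.

\begin{theorem}\label{intro}
Let $(\E,\F)$ be any symmetric regular local Dirichlet form. The time derivative of every local weak solution of $(\partial_t+P)u=0$, on every cylinder, is a local weak solution if and only if
\begin{equation}\tag{SL}
\lim_{\lambda\to\infty}\frac{d_\lambda(V,W)}{\log\lambda}=\infty\qquad\text{for all open sets }V\Subset W\Subset X.
\end{equation}
\end{theorem}

The superlogarithmic condition (SL) lies between the two hypotheses of \cite{HS1}:
\[
\text{(CO)}\ \Longrightarrow\ \text{(SL)}\ \Longrightarrow\ \text{(G)},
\]
and neither implication can be reversed. Thus (G) can be deleted from the theorem of Hou and Saloff-Coste, while that theorem becomes false if (CO) is deleted. We also prove the following.
\begin{itemize}
\item Under (SL), the regularity theorem holds for right-hand sides with values in the dual space $\F'$, and for non-symmetric forms that depend smoothly on time. The non-symmetric case was left open in \cite{HS1}, and the method used there requires independence of time.
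\item On every space, the number of time derivatives gained in passing from $W$ to $V$ is exactly $\liminf d_\lambda(V,W)/\log\lambda$. Every value in $[0,\infty]$ occurs.
\item All solutions are of Gevrey class $\beta$ in time if and only if $\liminf\lambda^{-1/\beta}d_\lambda(V,W)>0$ for all $V\Subset W\Subset X$. On the infinite Sierpinski gasket the best $\beta$ is $\log5/\log2$.
\end{itemize}

Our approach is to take the Fourier transform in time and show that $e^{-d_\lambda}$ is the rate of interior decay for the resolvent equation. The upper bound on the decay uses exponential weights, as in the work of Agmon \cite{Ag} and Davies \cite{Da}. The main point is the converse, which builds a weight from the decay. It combines a Neumann series of the kind used in Schur's test with the fact that a quotient of two positive supersolutions yields a Hardy inequality; see Devyver, Fraas and Pinchover \cite{DFP} for the latter. Logarithmic thresholds are familiar from the hypoellipticity of infinitely degenerate operators with smooth coefficients, through the work of Kusuoka and Stroock \cite{KS}, Morimoto \cite{Mo} and Christ \cite{Ch}. So is the use of the closed graph theorem and exponential solutions to prove necessity.

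Section 2 fixes the setting, and Section 3 discusses the hypotheses. The main results are stated in Section 4 and proved in Section 5. Section 6 relates the Gevrey order to the intrinsic distance, and Section 7 contains examples and counterexamples. Section 8 derives (G) from (SL) and proves two lemmas on local forms.

\section{Dirichlet spaces and local weak solutions}

\subsection{Dirichlet spaces}

Throughout, $X$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $(\E,\F)$ is a symmetric regular local Dirichlet form on $L^2(X,m)$. Functions may be complex valued, forms are conjugate linear in the second variable, and $\F'$ is the antidual of $\F$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the pairing of $\F'$ with $\F$, and
\[
\E_z(u,v)=\E(u,v)+z\langle u,v\rangle\quad(z\in\mathbb C),\qquad \|v\|_\lambda^2=\E_\lambda(v,v)\quad(\lambda>0).
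\]
The norm of $\F$ is $\|\cdot\|_1$.

We use the following standard facts \cite[Chapters 1--3]{FOT}. Elements of $\F$ are taken quasi-continuous, and the bounded ones form a dense subalgebra. One has
\[
\E(u,v)=\int_Xd\Gamma(u,v)+\int_Xu\bar v\,dk,
\]
where $k$ is the killing measure, and neither $\Gamma$ nor $k$ charges sets of capacity zero. The energy measure obeys the Leibniz rule, the chain rule and the Cauchy--Schwarz inequality. The measure $\Gamma(v):=\Gamma(v,v)$ does not increase when $v$ is truncated, and it vanishes on open sets where $v$ is constant. For $W$ open, let $\F_0(W)$ be the closure of the set of elements of $\F$ with compact support in $W$. It consists of those $v\in\F$ that vanish quasi-everywhere (q.e.) outside $W$.

A bounded sesquilinear form $\fa$ on $\F$ is \emph{local} if $\fa(p,q)=0$ whenever $p$ and $q$ have disjoint compact supports. The next lemma is standard for Dirichlet forms; a proof is in Section 8.

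\begin{lemma}\label{local}
If $\fa$ is bounded and local, then $\fa(p,q)=0$ whenever $p,q\in\F$ and $pq=0$ a.e.
\end{lemma}

\subsection{Function spaces associated with $(\E,\F)$}

For $V$ open, let $N_V=\{v\in\F:v=0\text{ a.e.\ on }V\}$. Let $Q_{V,\lambda}$ be the projection onto $N_V^\perp$ in the Hilbert space $(\F,\E_\lambda)$, and put $Q_V=Q_{V,1}$. Then $Q_{V,\lambda}v=v$ on $V$, and
\[
|v|_{V,\lambda}:=\|Q_{V,\lambda}v\|_\lambda=\min\{\|w\|_\lambda:w\in\F,\ w=v\text{ a.e.\ on }V\}.
\]
This quantity increases with $\lambda$, and $|v|_{V,\lambda}\le\sqrt\lambda\,|v|_{V,1}$ for $\lambda\ge1$.

Let $I$ be an open interval and $U\subset X$ an open set. A function $u$ on $I\times U$ is \emph{locally in} a given space if on each $J\times V\Subset I\times U$ it agrees a.e.\ with an element $u^\sharp$ of that space. For functionals we use the same terminology, with agreement on test functions supported in $J\times V$. As in \cite{HS1}, $\F^n_\loc(I\times U)$ denotes the functions locally in $W^{n,2}(I\to\F)$, and $\F_\loc=\F^0_\loc$.

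For $u\in\F_\loc(I\times U)$ and $V\Subset U$, the function $Q_Vu:=Q_Vu^\sharp\in L^2_\loc(I\to\F)$ does not depend on the representatives. Hence
\begin{equation}\label{QV}
u\in\F^n_\loc(I\times U)\iff Q_Vu\in W^{n,2}_\loc(I\to\F)\text{ for all }V\Subset U.
\end{equation}
If the distributional derivative $\partial_tu$ lies in $\F_\loc$, then $\partial_tQ_Vu=Q_V\partial_tu$, so $u\in\F^1_\loc$. We say that $u$ is of \emph{Gevrey class $\beta$ in time} if for all $J\times V\Subset I\times U$ there is $M$ such that
\[
\sup_{t\in J}\|\partial_t^nQ_Vu(t)\|_1\le M^{n+1}(n!)^\beta\qquad(n\ge0).
\]

Let $\hat u(\tau)=\int e^{-i\tau t}u(t)\,dt$ and $\jt=|1+i\tau|$. For $s\ge0$, the parabolic Sobolev space
\[
\Hs^s=W^{s,2}(\R\to\F)\cap W^{s+1/2,2}(\R\to L^2(X))
\]
is normed by $\|u\|_{\Hs^s}^2=\int\jt^{2s}\|\hat u(\tau)\|_{\jt}^2\,d\tau$. Multiplication by a function in $C_c^\infty(\R)$ is bounded on $\Hs^s$, and $W^{n,2}(\R\to\F)\subset\Hs^{n-1/2}$ for $n\ge1$.

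\subsection{Notion of local weak solutions}

\begin{definition}
An \emph{elliptic family} on $I$ is a family of bounded local forms $\fa_t(p,q)=\langle L_tp,q\rangle$ on $\F$ with two properties. First, $t\mapsto L_t$ is $C^\infty$ in the norm of operators from $\F$ to $\F'$. Second, for $t$ in any compact subinterval, $\Re\fa_t(v,v)+\omega\|v\|^2\ge\kappa\|v\|_1^2$ for all $v\in\F$, with constants $\kappa,\omega>0$ depending on the subinterval.
\end{definition}

The basic case is $L_t=P$, for which the next definition is that of \cite{HS1}.

\begin{definition}
Let $f$ be locally in $L^2(I\to\F')$. A \emph{local weak solution} of $(\partial_t+L_t)u=f$ on $I\times U$ is a function $u\in\F_\loc(I\times U)$ such that
\[
-\int_I\langle u,\partial_t\varphi\rangle\,dt+\int_I\fa_t(u,\varphi)\,dt=\int_I\langle f,\varphi\rangle\,dt
\]
for all $\varphi\in C_c^\infty(I\to\F)$ with compact support in $I\times U$.
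\end{definition}

We often just say ``solution''. Finite sums of products $\zeta(t)\phi(x)$ are dense among test functions. So if $u\in L^2(I\to\F)$ and $f\in L^2(I\to\F')$, then $u$ is a solution on $I\times W$ exactly when
\begin{equation}\label{weak}
\frac d{dt}\langle u,\phi\rangle+\fa_t(u,\phi)=\langle f,\phi\rangle\quad\text{in }\mathcal D'(I),\text{ for all }\phi\in\F_0(W).
\end{equation}
Suppose that a solution $u$ lies in $\F^1_\loc$ and that $f$ is locally in $W^{1,2}(I\to\F')$. Differentiating \eqref{weak} for their representatives shows that $\partial_tu$ is a solution of
\begin{equation}\label{diff}
(\partial_t+L_t)\partial_tu=\partial_tf-L_t'u.
\end{equation}
The last term is well defined because the forms $\fa_t'$ are local.

\section{Main hypotheses}

\subsection{The superlogarithmic condition}

By a \emph{pair} $(V,W)$ we mean nonempty open sets $V\Subset W\Subset X$.

\begin{definition}
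A \emph{profile of height $D\ge0$} for $(V,W)$ is a function $\psi\in\F_0(W)$ with $0\le\psi\le D$ and $\psi=D$ a.e.\ on $V$. It is \emph{$\lambda$-admissible} if
\begin{equation}\label{adm}
\int_X|v|^2\,d\Gamma(\psi)\le\|v\|_\lambda^2\qquad\text{for all }v\in\F.
\end{equation}
Let $d_\lambda(V,W)\in[0,\infty]$ be the supremum of the heights of $\lambda$-admissible profiles, and put
\[
\sigma(V,W)=\liminf_{\lambda\to\infty}\frac{d_\lambda(V,W)}{\log\lambda}.
\]
\end{definition}

By truncation, this is the quantity $d_\lambda$ of the introduction. Condition (SL) says that $\sigma(V,W)=\infty$ for every pair. Profiles need not be continuous, and by scaling every height below $d_\lambda$ is attained.

Let $\psi$ be $\lambda$-admissible and $\Phi\in C^1(\R)$. For $v\in\F$ put $\mu_v=\Gamma(v)+|v|^2(k+\lambda m)$. Then $\Phi(\psi)v\in\F$ and
\begin{equation}\label{mult}
\|\Phi(\psi)v\|_\lambda^2\le2\int\Phi(\psi)^2\,d\mu_v+2\int\Phi'(\psi)^2|v|^2\,d\Gamma(\psi).
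\end{equation}
For bounded $v$ this follows from the Leibniz and chain rules. Both $\mu_v$ and $|v|^2\Gamma(\psi)$ have mass at most $\|v\|_\lambda^2$, so the estimate and these rules extend to all $v\in\F$ by density. If $\Phi(0)=0$, then $\Phi(\psi)v\in\F_0(W)$.

\begin{lemma}\label{cover}
Let $(V,W)$ and $(V_i,W_i)$, $1\le i\le n$, be pairs with $V\subset\bigcup V_i$ and $W_i\subset W$. Then $d_\lambda(V,W)\ge n^{-1}\min_id_\lambda(V_i,W_i)$.
\end{lemma}

\begin{proof}
Let $\psi_i$ be $\lambda$-admissible for $(V_i,W_i)$, all of height $D$. Since $\Gamma(\sum\psi_i)\le n\sum\Gamma(\psi_i)$, the profile $n^{-1}\min(D,\sum\psi_i)$ is $\lambda$-admissible for $(V,W)$.
\end{proof}

\subsection{Cut-off functions and the $L^2$ Gaussian bound}

The two hypotheses of \cite{HS1} are as follows.
\begin{itemize}
\item[(CO)] For every pair $(V,W)$ of sets from some topological basis and every $C_1\in(0,1)$, there are $C_2>0$ and a continuous profile $\eta$ of height $1$, supported in $W$, such that
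\[
\int_X|v|^2\,d\Gamma(\eta)\le C_1\int_X\eta^2\,d\Gamma(v)+C_2\int_{\operatorname{supp}\eta}|v|^2\,dm\qquad(v\in\F).
\]
\item[(G)] For all precompact open sets $V_1,V_2$ with disjoint closures and all integers $n,N\ge0$, one has $\|1_{V_2}\,\partial_t^nH_t\,1_{V_1}\|_{L^2\to L^2}=O(t^N)$ as $t\to0$.
\end{itemize}
In \cite{HS1}, (G) is deduced from (CO) when $C_2$ is bounded by a power of $1/C_1$. We need no information on $C_2$.

\begin{proposition}\label{COSL}
{\rm(CO)} implies {\rm(SL)}.
\end{proposition}

\begin{proof}
By Lemma \ref{cover} and compactness, it suffices to treat a pair from the basis. Take $C_1\le1/4$ and the corresponding $\eta$ and $C_2$. For $\epsilon>0$ put $\psi=\log(1+\eta/\epsilon)$. Let $w\in\F$ be bounded, and set $v=w/(\eta+\epsilon)$ and
\[
S=\int|w|^2\,d\Gamma(\psi)=\int|v|^2\,d\Gamma(\eta)<\infty.
\]
Since $(\eta+\epsilon)^2\,\Gamma(v)\le2\Gamma(w)+2|w|^2\,\Gamma(\psi)$, hypothesis (CO) gives
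\[
S\le2C_1\E(w,w)+2C_1S+C_2\epsilon^{-2}\|w\|^2.
\]
Choose $\epsilon^{-2}=2C_1\lambda/C_2$. Then $S\le4C_1\|w\|_\lambda^2$, and this extends to all $w\in\F$ by truncation. So $\psi/(2\sqrt{C_1})$ is $\lambda$-admissible, with height at least $\log(2C_1\lambda/C_2)/(4\sqrt{C_1})$. Hence $\sigma(V,W)\ge1/(4\sqrt{C_1})$, and we let $C_1\to0$.
\end{proof}

\section{Statement of the main results and overview of proof}

\subsection{Statement of the main results}

In this section $(\E,\F)$ is an arbitrary symmetric regular local Dirichlet form. The first result contains Theorem \ref{intro}.

\begin{theorem}\label{main}
The following are equivalent. In {\rm(b)--(d)}, $I$ ranges over all open intervals and $U$ over all open subsets of $X$.
\begin{itemize}
\item[\rm(a)] Condition {\rm(SL)} holds.
\item[\rm(b)] Every local weak solution of $(\partial_t+P)u=0$ on $I\times U$ lies in $\F^1_\loc(I\times U)$.
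\item[\rm(c)] For every $n\ge1$ and every $f$ locally in $W^{n,2}(I\to\F')$, every local weak solution of $(\partial_t+P)u=f$ on $I\times U$ lies in $\F^n_\loc(I\times U)$.
\item[\rm(d)] Statement {\rm(c)} holds with $P$ replaced by any elliptic family $L_t$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(SL)}; by Proposition \ref{COSL}, {\rm(CO)} alone suffices. Let $u$ and $f$ be as in {\rm(c)}. Then for $1\le l\le n$, the function $\partial_t^lu$ is a local weak solution with right-hand side $\partial_t^lf$. If $f$ is locally in $W^{n,2}(I\to L^2(U))$, as in \cite{HS1}, then $u$ is locally in $\Hs^{n+1/2}$. In particular $\partial_t^{n+1}u\in L^2_\loc(I\times U)$.
\end{corollary}

The next theorem also describes what happens when (SL) fails.

\begin{theorem}\label{gain}
Let $(V,W)$ be a pair, let $J\Subset I$ be bounded nonempty open intervals, and let $s>0$. Consider the statement
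\begin{itemize}
\item[$(R_s)$] every $u\in\Hs^0$ that solves $(\partial_t+P)u=0$ on $I\times W$ agrees on $J\times V$ with an element of $\Hs^s$.
\end{itemize}
Then $(R_s)$ is true if $s<\sigma(V,W)$ and false if $s>\sigma(V,W)$.
\end{theorem}

\begin{theorem}\label{gevrey}
Let $\beta\ge1$. All local weak solutions of $(\partial_t+P)u=0$, on all cylinders, are of Gevrey class $\beta$ in time if and only if
\begin{equation}\label{gevcond}
\liminf_{\lambda\to\infty}\lambda^{-1/\beta}d_\lambda(V,W)>0\qquad\text{for every pair }(V,W).
\end{equation}
\end{theorem}

\subsection{Overview of the proof}

Call $h\in\F$ \emph{$z$-harmonic in $W$} if $\E_z(h,\phi)=0$ for all $\phi\in\F_0(W)$. Equivalently, $e^{zt}h$ solves the heat equation on $\R\times W$. For $\lambda>0$, the damping between $W$ and $V$ is measured by
\[
\theta_\lambda(V,W)=\sup\{|h|_{V,\lambda}:\ h\text{ is $\lambda$-harmonic in }W,\ \|h\|_\lambda\le1\}.
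\]
We first show that $z$-harmonic functions decay almost like $e^{-d_\lambda}$ with $\lambda$ comparable to $|z|$, and conversely that $\theta_\lambda\ge e^{-d_\lambda}$. Up to an analytic term, a solution is a superposition of solutions $e^{zt}h$, so the first bound gives regularity. In the other direction, regularity of all solutions yields an a priori estimate. Testing it on $e^{\lambda t}h$ bounds $\theta_\lambda$ from above, and hence $d_\lambda$ from below. For time dependent forms, single frequencies are replaced by dyadic blocks.

\section{Proof of the main results}

In Sections 5.1--5.4 we fix a pair $(V,W)$ and omit it from the notation $d_\lambda$, $\theta_\lambda$, $\sigma$.

\subsection{Decay of $z$-harmonic functions}

\begin{proposition}\label{agmon}
Let $0<\delta<1$ and $c=(1-\delta^2)/4$. There is $C=C(\delta)$ such that, if $z\ne0$, $\Re z\ge0$ and $h$ is $z$-harmonic in $W$, then
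\[
|h|_{V,|z|}\le C\exp(-\delta\,d_{c|z|})\,\|h\|_{|z|}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=c|z|$. Let $\psi$ be $\lambda$-admissible of height $D$, and let $E=e^{\delta\psi}$. For $p,q\in\F$ define $\ft(p,q)=\E_z(E^{-1}p,Eq)$. By the Leibniz rule,
\[
\ft(p,q)=\E_z(p,q)+\delta\int\bar q\,d\Gamma(p,\psi)-\delta\int p\,d\Gamma(\psi,q)-\delta^2\int p\bar q\,d\Gamma(\psi).
\]
By \eqref{adm}, $|\ft(p,q)|\le(c^{-1}+3)\|p\|_\lambda\|q\|_\lambda$. When $p=q$, the two middle terms add up to a purely imaginary number of modulus at most $2\|q\|_\lambda^2$. Therefore
\begin{align*}
\Re\ft(q,q)&\ge\E(q,q)+\Re z\,\|q\|^2-\delta^2\|q\|_\lambda^2,\\
|\Im\ft(q,q)|&\ge|\Im z|\,\|q\|^2-2\|q\|_\lambda^2.
\end{align*}
Add $c$ times the second inequality to the first and use $\Re z+c|\Im z|\ge\lambda$. This gives
\[
(1+c)|\ft(q,q)|\ge(1-\delta^2-2c)\|q\|_\lambda^2=2c\|q\|_\lambda^2.
\]
Now take $q=(E-1)h$. Then $Eq\in\F_0(W)$, so $\ft(h+q,q)=\E_z(h,Eq)=0$. Thus $|\ft(q,q)|=|\ft(h,q)|$, which gives $\|q\|_\lambda\le C\|h\|_\lambda$ and then $\|Eh\|_\lambda\le C\|h\|_\lambda$. The function $e^{-\delta D}Eh$ equals $h$ on $V$, and the norms $\|\cdot\|_\lambda$ and $\|\cdot\|_{|z|}$ differ by a factor at most $c^{-1/2}$. Let $D$ tend to $d_\lambda$.
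\end{proof}

\subsection{From decay to admissible profiles}

\begin{proposition}\label{key}
For every $\lambda>0$, $\ d_\lambda\ge\log(1/\theta_\lambda)$.
\end{proposition}

\begin{proof}
We work with real functions in the Hilbert space $(\F,\E_\lambda)$. Let $A=Q_{V,\lambda}$, and let $B$ be the orthogonal projection onto $\F_0(W)^\perp$, which is the space of functions $\lambda$-harmonic in $W$. Then $Av=v$ a.e.\ on $V$, $Bv=v$ q.e.\ outside $W$, and $\|AB\|\le\theta_\lambda$. We may assume $\theta_\lambda<1$. Fix $K>1$ with $K\theta_\lambda<1$. We construct a $\lambda$-admissible profile of height $\log K$.

\emph{Step 1: the projections preserve supersolutions.} This is the classical property of balayage. Consider the closed convex cone
\[
\mathcal S=\{g\in\F:\E_\lambda(g,\phi)\ge0\text{ for all }0\le\phi\in\F\}.
\]
Its elements are nonnegative, as one sees by taking $\phi=g_-$. We claim that if $g\in\mathcal S$, then $Ag$ and $Bg$ lie in $\mathcal S$ and are at most $g$.

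Let $g'$ be the element of least norm in the closed convex set $\{w\in\F:w\ge g\text{ a.e.\ on }V\}$. Adding a nonnegative function or an element of $N_V$ preserves this set, so $g'\in\mathcal S\cap N_V^\perp$. Put $\phi=(g'-g)_+$. The function $g'-\phi=\min(g,g')$ is in the set, so $\E_\lambda(g',\phi)\le0$. Hence $\|\phi\|_\lambda^2=\E_\lambda(g'-g,\phi)\le0$, that is, $g'\le g$. It follows that $g-g'\in N_V$, so $g'=Ag$. The proof for $B$ is the same, with the constraint ``$w\ge g$ q.e.\ outside $W$'' and with $\F_0(W)$ in place of $N_V$.

\emph{Step 2: two supersolutions.} Let $g$ be the element of least norm in $\{w\in\F:w\ge K^2\text{ a.e.\ on }V\}$. This set is nonempty by regularity, and $g\in\mathcal S$ as above. Since $(AB)^n=AB(BAB)^{n-1}$ and $\|BAB\|=\|AB\|^2$, we have $\|(AB)^n\|\le\theta_\lambda^{2n-1}$ for $n\ge1$. So we may define
\[
a_1=\sum_{n\ge0}(K^2AB)^ng,\qquad a_2=Ba_1.
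\]
By Step 1, both functions lie in $\mathcal S$ and $0\le a_2\le a_1$. They agree q.e.\ outside $W$. Also $a_1=g+K^2Aa_2$, so $a_1\ge K^2(1+a_2)$ a.e.\ on $V$. Put
\[
\alpha_i=\log(1+a_i)\in\F,\qquad\psi_0=\tfrac12(\alpha_1-\alpha_2),\qquad\xi=\tfrac12(\alpha_1+\alpha_2).
\]
Then $\psi_0\in\F_0(W)$, $\psi_0\ge0$, and $\psi_0\ge\log K$ a.e.\ on $V$.

\emph{Step 3: the Hardy inequality.} Let $v\in\F$ be bounded. Then $v^2/(1+a_i)$ is a nonnegative element of $\F$, so
\[
0\le\E_\lambda\Big(a_i,\frac{v^2}{1+a_i}\Big)
=2\int v\,d\Gamma(v,\alpha_i)-\int v^2\,d\Gamma(\alpha_i)+\int\frac{a_iv^2}{1+a_i}\,(dk+\lambda\,dm).
\]
Average over $i=1,2$ and use $\frac12(\Gamma(\alpha_1)+\Gamma(\alpha_2))=\Gamma(\psi_0)+\Gamma(\xi)$. With the Cauchy--Schwarz inequality this gives
\[
\int v^2\,d\Gamma(\psi_0)\le2\int v\,d\Gamma(v,\xi)-\int v^2\,d\Gamma(\xi)+\int v^2\,(dk+\lambda\,dm)\le\|v\|_\lambda^2.
\]
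The resulting inequality extends to unbounded $v$ by truncation, and to complex $v$ by taking real and imaginary parts. So $\min(\psi_0,\log K)$ is a $\lambda$-admissible profile of height $\log K$. Let $K$ increase to $1/\theta_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{gain}}

Multiplying by functions in $C_c^\infty(\R)$ that equal $e^{\mp t}$ on $I$, we may replace the heat equation by
\begin{equation}\label{shift}
(\partial_t+1+P)u=0.
\end{equation}
We may also assume $0\in J$. Let $\mathcal N$ be the closed subspace of $\Hs^0$ formed by the solutions of \eqref{shift} on $I\times W$. The first lemma decomposes a general solution, and the second provides test solutions.

\begin{lemma}\label{split}
Let $u\in L^2(\R\to\F)$ solve \eqref{shift} on $I\times W$. Then $u=v+w$ on $J\times X$, where $w$ is real analytic near $\bar J$ with values in $\F$, $v\in L^2(\R\to\F)$, and $\hat v(\tau)$ is $(1+i\tau)$-harmonic in $W$ for a.e.\ $\tau$. If $u\in\Hs^0$, then $v\in\Hs^0$.
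\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(I)$ equal to $1$ on an interval $(t_0,t_1)\supset\bar J$. Put
\[
w(t)=\int_{-\infty}^te^{-(t-r)}H_{t-r}\big(\chi'(r)u(r)\big)\,dr,\qquad v=\chi u-w.
\]
Then $\hat w=(1+i\tau+P)^{-1}\widehat{\chi'u}$, so $w\in W^{1,2}(\R\to\F)\subset\Hs^0$. On $(t_0,t_1)$ we have $w(t)=e^{-(t-t_0)}H_{t-t_0}w(t_0)$, which is analytic. By \eqref{weak}, $v$ solves \eqref{shift} on all of $\R\times W$. Thus for each $\phi\in\F_0(W)$, we have $\E_{1+i\tau}(\hat v(\tau),\phi)=0$ for a.e.\ $\tau$. Since $\F_0(W)$ is separable, the null set can be chosen independently of $\phi$.
\end{proof}

\begin{lemma}\label{test}
Let $\lambda\ge2$, $\nu=\lambda-1$, and let $h$ be $\lambda$-harmonic in $W$. Define $u_h(t)=e^{\nu t}h$ for $t\le0$ and $u_h(t)=e^{-t}H_th$ for $t>0$. Then $u_h\in\mathcal N$, and with an absolute constant $C$,
\[
\|u_h\|_{\Hs^0}^2\le C\lambda^{-1}\log\lambda\;\|h\|_\lambda^2.
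\]
\end{lemma}

\begin{proof}
The function $u_h$ is continuous in $t$ and solves \eqref{shift} in $W$ for $t<0$ and for $t>0$. So it is a solution on $\R\times W$. Its Fourier transform is
\[
\hat u_h(\tau)=(\nu-i\tau)^{-1}(\lambda+P)(1+i\tau+P)^{-1}h.
\]
For $p\ge0$ we have $|1+i\tau+p|^2\ge\frac12(\jt+p)^2$ and $(\lambda+p)/(\jt+p)\le1+\lambda/\jt$. By the spectral theorem,
\[
\|\hat u_h(\tau)\|_{\jt}^2\le\frac{2(1+\lambda/\jt)}{\nu^2+\tau^2}\,\|h\|_\lambda^2.
\]
Integration in $\tau$ gives the bound.
\end{proof}

\emph{Suppose $s<\sigma$.} Let $u\in\mathcal N$, and write $u=v+w$ as in Lemma \ref{split}. Choose $\delta<1$ with $s/\delta<\sigma$. Proposition \ref{agmon} gives
\[
|\hat v(\tau)|_{V,\jt}\le C\jt^{-s}\|\hat v(\tau)\|_{\jt}\qquad\text{for a.e.\ }\tau.
\]
Let $v^\sharp$ be the function whose Fourier transform is $Q_{V,2^j}\hat v(\tau)$ when $2^j\le\jt<2^{j+1}$, $j\ge0$. The $\|\cdot\|_{\jt}$ norm of this transform is at most $\sqrt2\,|\hat v(\tau)|_{V,\jt}$, so $v^\sharp\in\Hs^s$. Moreover $v^\sharp-v$ takes values in $N_V$. Since $w$ is smooth near $\bar J$, statement $(R_s)$ follows.

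\emph{Suppose that $(R_s)$ holds.} We show that $\sigma\ge s$. Let $Z$ be the closed subspace of $\Hs^s$ of functions vanishing on $J\times V$. Statement $(R_s)$ defines a linear map $\mathcal N\to\Hs^s/Z$. Its graph is closed, because convergence in either space implies convergence in $L^2(J\times V)$. So there is $C$ such that each $u\in\mathcal N$ agrees on $J\times V$ with some $u^\sharp$ satisfying $\|u^\sharp\|_{\Hs^s}\le C\|u\|_{\Hs^0}$.

Fix an integer $n>s$. Let $\zeta$ be a multiple of the $n$th derivative of a nonnegative bump function supported in $(-1,0)$, normalized so that $\int\zeta(t)e^t\,dt=1$. Then $\hat\zeta$ is a Schwartz function and $\hat\zeta(\tau)=O(|\tau|^n)$. Let $\lambda$ be so large that $(-1/\nu,0)\subset J$. Take $h$ and $u_h$ as in Lemma \ref{test}, and put
\[
g=\int\nu\zeta(\nu t)\,u_h^\sharp(t)\,dt=\frac1{2\pi}\int\hat\zeta(-\tau/\nu)\,\widehat{u_h^\sharp}(\tau)\,d\tau.
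\]
The first expression shows that $g=h$ on $V$. In the second we use $\|\cdot\|_\lambda^2\le(1+2\nu/|\tau|)\|\cdot\|_{\jt}^2$ and the Cauchy--Schwarz inequality:
\[
\|g\|_\lambda^2\le\|u_h^\sharp\|_{\Hs^s}^2\int|\hat\zeta(-\tau/\nu)|^2\Big(1+\frac{2\nu}{|\tau|}\Big)|\tau|^{-2s}\,d\tau=C\nu^{1-2s}\|u_h^\sharp\|_{\Hs^s}^2.
\]
The integral converges at $0$ because $n>s$. By Lemma \ref{test}, $\theta_\lambda^2\le C\lambda^{-2s}\log\lambda$. Proposition \ref{key} now gives $\sigma\ge s$. \qed

\subsection{Proof of Theorem \ref{gevrey}}

Multiplication by $e^{\pm t}$ preserves Gevrey classes, so we again work with \eqref{shift}.

Assume \eqref{gevcond}. After shrinking the cylinder and passing to a representative, we are in the situation of Lemma \ref{split}. The term $Q_Vw$ is analytic. By Proposition \ref{agmon}, there is $\epsilon>0$ with
\[
\|Q_V\hat v(\tau)\|_1\le C\jt^{1/2}\exp\big(-\epsilon\jt^{1/\beta}\big)\|\hat v(\tau)\|_1.
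\]
Fourier inversion and the Cauchy--Schwarz inequality give
\[
\sup_t\|\partial_t^nQ_Vv(t)\|_1\le C\|v\|_{L^2(\R\to\F)}\Big(\int\jt^{2n+1}e^{-2\epsilon\jt^{1/\beta}}d\tau\Big)^{1/2}\le M^{n+1}(n!)^\beta.
\]

Conversely, suppose that all solutions are of Gevrey class $\beta$ in time. Then $\mathcal N$ is the union over integers $M\ge1$ of the closed, convex, symmetric sets
\[
\big\{u\in\mathcal N:\ \|\partial_t^nQ_Vu\|_{L^2(J\to\F)}\le M^{n+1}(n!)^\beta\text{ for all }n\ge0\big\}.
\]
By Baire's theorem one of them contains a ball centred at $0$. So for some $C$ and $M$,
\[
\|\partial_t^nQ_Vu\|_{L^2(J\to\F)}\le CM^n(n!)^\beta\|u\|_{\Hs^0}\qquad(u\in\mathcal N,\ n\ge0).
\]
For $u=u_h$ and $\lambda$ large, the left side is at least $\frac12\nu^{n-1/2}|h|_{V,1}$. Lemma \ref{test} and the inequality $|h|_{V,\lambda}\le\sqrt\lambda\,|h|_{V,1}$ give
\[
\theta_\lambda\le C(\lambda\log\lambda)^{1/2}\,(Mn^\beta/\nu)^n.
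\]
With $n=\lfloor(\nu/eM)^{1/\beta}\rfloor$, the last factor is at most $e^{-n}$. Proposition \ref{key} yields \eqref{gevcond}. \qed

\subsection{Proof of Theorem \ref{main}}

The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are immediate. Assume (b). By \eqref{diff}, \eqref{QV} and induction, every solution of the homogeneous equation lies in $\F^n_\loc$ for all $n$. So $(R_s)$ holds for every pair and every $s$, and Theorem \ref{gain} gives (a).

It remains to prove (a)$\Rightarrow$(d). No Leibniz rule is assumed for $\fa_t$. The following lemma, proved in Section 8, takes its place.

\begin{lemma}\label{twist}
Let $\fa$ be a local form with $|\fa(p,q)|\le M\|p\|_1\|q\|_1$. Let $\psi$ be $\lambda$-admissible, where $\lambda\ge1$, and let $0<\delta\le1$. Then, with an absolute constant $C_0$,
\[
|\fa(e^{-\delta\psi}p,e^{\delta\psi}q)-\fa(p,q)|\le C_0M\delta\,\|p\|_\lambda\|q\|_\lambda\qquad(p,q\in\F).
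\]
\end{lemma}

\emph{Step 1: reductions.} It suffices to treat $n=1$. Indeed, suppose that (d) holds for some $n\ge1$ and that $f$ is locally in $W^{n+1,2}(I\to\F')$. Then $u\in\F^n_\loc$, so the right side of \eqref{diff} is locally in $W^{n,2}(I\to\F')$. Hence $\partial_tu\in\F^n_\loc$, and $u\in\F^{n+1}_\loc$ by \eqref{QV}.

Let $n=1$, $J\Subset I$ and $V\Subset W\Subset U$. Take $\chi,\zeta\in C_c^\infty(I)$ with values in $[0,1]$, such that $\chi=1$ on $J$ and $\zeta=1$ on $\operatorname{supp}\chi$. For a large constant $\omega$, consider the local forms
\[
\tilde\fa_t=\zeta(t)\fa_t+(1-\zeta(t))\E+\omega\langle\cdot,\cdot\rangle,\qquad t\in\R,
\]
with operators $\tilde L_t$. They are smooth in $t$ and constant outside a compact set. There are $M,\kappa>0$ with
\[
|\tilde\fa_t(p,q)|\le M\|p\|_1\|q\|_1,\qquad\Re\tilde\fa_t(p,p)\ge\kappa\|p\|_1^2.
\]
Let $u^\sharp$ and $f^\sharp$ represent $u$ and $f$ on a neighbourhood of $\operatorname{supp}\chi\times\overline W$. Define $w\in W^{1,2}(\R\to\F)$ by $w+\partial_tw=(\chi'+\omega\chi)u^\sharp$. Then $v=\chi u^\sharp-w$ lies in $L^2(\R\to\F)$ and solves
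\[
(\partial_t+\tilde L_t)v=F\quad\text{on }\R\times W,\qquad F:=\chi f^\sharp+w-\tilde L_tw\in W^{1,2}(\R\to\F').
\]
By \eqref{QV}, it is enough to show that $Q_Vv\in W^{1,2}(\R\to\F)$.

\emph{Step 2: dyadic blocks.} Fix $\Theta\in C_c^\infty((1,4))$ equal to $1$ on $[3/2,3]$. For $\mu\in\{\pm2^j:j\ge0\}$, let $\Delta_\mu$ be the Fourier multiplier in time with symbol $\Theta(\tau/\mu)$. Then $v_\mu=\Delta_\mu v$ solves
\begin{equation}\label{block}
(\partial_t+\tilde L_t)v_\mu=F_\mu\quad\text{on }\R\times W,\qquad F_\mu:=\Delta_\mu F+[\tilde L,\Delta_\mu]v.
\end{equation}
We claim that
\begin{equation}\label{sum}
\sum_\mu\|v_\mu\|^2_{L^2(\R\to\F)}+\sum_\mu\mu^2\|F_\mu\|_{L^2(\R\to\F')}^2<\infty.
\end{equation}
For $v_\mu$ and $\Delta_\mu F$ this is Plancherel's theorem. For the commutator, write $\tilde L_t=\tilde L_\infty+\int e^{i\xi t}S(\xi)\,d\xi$, where the operator norm of $S(\xi)$ decreases rapidly. The map $\tau\mapsto(\mu\Theta(\tau/\mu))_\mu$ is Lipschitz into $\ell^2$, since its derivative has at most two nonzero entries and these are bounded. By Plancherel's theorem,
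\[
\sum_\mu\mu^2\big\|[e^{i\xi t},\Delta_\mu]v\big\|_{L^2(\R\to\F)}^2\le C\xi^2\|v\|^2_{L^2(\R\to\F)}.
\]
Since $\int|\xi|\,\|S(\xi)\|\,d\xi<\infty$, Minkowski's inequality gives \eqref{sum}.

\emph{Step 3: a weighted estimate on each block.} Separating positive from negative frequencies makes the parabolic form coercive, an idea that goes back to Kaplan \cite{Ka}. Let $\lambda=|\mu|$. Let $\mathcal B_\mu$ be the space of $p\in L^2(\R\to\F)$ whose Fourier transform is supported in $\{1\le\tau/\mu\le4\}$, with norm given by $[p]^2=\int\|p\|_\lambda^2\,dt$. On this space put
\[
\fb(p,q)=\int_\R\big(\langle\partial_tp,q\rangle+\tilde\fa_t(p,q)\big)\,dt.
\]
Then $|\fb(p,q)|\le(4+M)[p][q]$. The number $\int\langle\partial_tp,p\rangle\,dt$ is purely imaginary, of modulus at least $\lambda\int\|p\|^2dt$. Hence
\[
\kappa\int\|p\|_1^2\,dt\le|\fb(p,p)|,\qquad\lambda\int\|p\|^2\,dt\le|\fb(p,p)|+M\int\|p\|_1^2\,dt.
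\]
So $|\fb(p,p)|\ge2c[p]^2$ for some $c=c(M,\kappa)>0$. Fix $\delta\in(0,1]$ with $C_0M\delta\le c$.

By (SL), for all large $\lambda$ there is a $\lambda$-admissible profile $\psi$ for $(V,W)$ of height $\frac3{2\delta}\log\lambda$. Let $E=e^{\delta\psi}$, so that $1\le E\le\lambda^{3/2}$ and $E=\lambda^{3/2}$ on $V$. Multiplication by $E^{\pm1}$ preserves $\mathcal B_\mu$ and commutes with $\partial_t$. By Lemma \ref{twist}, the form $\ft(p,q)=\fb(E^{-1}p,Eq)$ satisfies
\[
|\ft(p,q)|\le(4+M+c)[p][q],\qquad|\ft(q,q)|\ge c[q]^2.
\]
Take $q=(E-1)v_\mu$. Then $Eq$ has values in $\F_0(W)$, and $[Eq]\le2\lambda^{3/2}[q]$ by \eqref{mult}. As $v_\mu\in W^{1,2}(\R\to\F)$, equation \eqref{block} can be tested against any element of $L^2(\R\to\F_0(W))$. Thus
\[
\ft(v_\mu+q,q)=\fb(v_\mu,Eq)=\int\langle F_\mu,Eq\rangle\,dt.
\]
It follows that, with $C$ independent of $\mu$,
\[
[Ev_\mu]\le[v_\mu]+[q]\le C[v_\mu]+C\lambda^{3/2}\|F_\mu\|_{L^2(\R\to\F')}.
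\]
Now $\lambda^{-3/2}Ev_\mu=v_\mu$ on $\R\times V$, and $[v_\mu]\le\lambda^{1/2}\|v_\mu\|_{L^2(\R\to\F)}$. So for all but finitely many $\mu$,
\[
|\mu|\,\|\Delta_\mu Q_Vv\|_{L^2(\R\to\F)}\le C\|v_\mu\|_{L^2(\R\to\F)}+C|\mu|\,\|F_\mu\|_{L^2(\R\to\F')}.
\]
The right side is square summable by \eqref{sum}. The sets $\{3/2\le\tau/\mu\le3\}$ cover $\{|\tau|\ge3/2\}$, so $Q_Vv\in W^{1,2}(\R\to\F)$. \qed

\subsection{Proof of Corollary \ref{cor}}

The first assertion follows from (c) and \eqref{diff}. For the second, let $f^\sharp\in W^{n,2}(\R\to L^2(X))$ have compact support in time and agree with $f$ on $J\times W\Subset I\times U$. Define $w$ by $\hat w=(1+i\tau+P)^{-1}\widehat{e^{-t}f^\sharp}$. The spectral theorem gives $\|(1+i\tau+P)^{-1}g\|_{\jt}^2\le2\jt^{-1}\|g\|^2$, so $w\in\Hs^{n+1/2}$. The function $u-e^tw$ solves the homogeneous equation on $J\times W$, so it lies in $\F^l_\loc(J\times W)$ for every $l$. \qed

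\section{Gevrey order and the intrinsic distance}

Let $\rho(V,W)$ be the supremum of the heights of profiles with $\Gamma(\psi)\le m$. This is an intrinsic distance from $V$ to $X\setminus W$, of the kind that governs the short time asymptotics of Hino and Ram\'{\i}rez \cite{HR}.

\begin{proposition}\label{rho}
For every pair, $\lambda^{-1/2}d_\lambda(V,W)\to\rho(V,W)$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
If $\Gamma(\psi)\le m$, then $\sqrt\lambda\,\psi$ is $\lambda$-admissible, so $d_\lambda\ge\sqrt\lambda\,\rho$. Now let $0\le D<\limsup\lambda^{-1/2}d_\lambda$. There are $\lambda_n\to\infty$ and profiles $\psi_n$ of height $D$ with
\[
\int|v|^2\,d\Gamma(\psi_n)\le\lambda_n^{-1}\E(v,v)+\|v\|^2\qquad(v\in\F).
\]
Taking $v=1$ on $\overline W$ shows that $(\psi_n)$ is bounded in $\F$. Profiles of height $D$ form a closed convex set, so a subsequence converges weakly to such a profile $\psi$. By lower semicontinuity, $\int|v|^2d\Gamma(\psi)\le\|v\|^2$ for all $v\in\F\cap C_c(X)$. By regularity $\Gamma(\psi)\le m$, and so $\rho\ge D$.
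\end{proof}

\begin{corollary}
All local weak solutions of $(\partial_t+P)u=0$ are of Gevrey class $2$ in time if and only if $\rho(V,W)>0$ for every pair. If they are all of Gevrey class $\beta$ for some $\beta<2$, then $\Gamma\equiv0$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{gevrey} and Proposition \ref{rho}. If $\beta<2$, the same results give $\rho=\infty$ for every pair. So every pair has profiles $\psi$ of any prescribed height with $\Gamma(\psi)(X)$ arbitrarily small.

Let $0\le\phi\in\F\cap C_c(X)$ and $\epsilon>0$. Add such profiles, of height $\epsilon$, for the finitely many pairs $(\{\phi>(i+1)\epsilon\},\{\phi>i\epsilon\})$, $i\ge0$. We obtain $\phi_\epsilon$ supported in $\operatorname{supp}\phi$ with $|\phi_\epsilon-\phi|\le\epsilon$ and $\Gamma(\phi_\epsilon)(X)\le\epsilon$. Then $\phi_\epsilon\to\phi$ weakly in $\F$, so $\Gamma(\phi)=0$. Such functions $\phi$ span a dense subspace of $\F$.
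\end{proof}

\section{Examples}

\subsection{Fractal type Dirichlet spaces}

Let $\beta\ge2$. Suppose that balls are precompact and that, for all $x$ and $0<r\le R\le1$, the pair $(B(x,R),B(x,R+r))$ has a profile $\eta$ of height $1$ with
\begin{equation}\label{CSA}
\int_X|v|^2\,d\Gamma(\eta)\le\int_Sd\Gamma(v)+Cr^{-\beta}\int_S|v|^2\,dm\qquad(v\in\F),
\end{equation}
where $S=B(x,R+r)\setminus B(x,R)$. As in \cite{AB,MS}, add the functions $\eta$ for $n$ separated annuli of width $R/2n$ lying between the radii $R$ and $2R$. The sum is a profile of height $n$ for $(B(x,R),B(x,2R))$, and it is $\lambda$-admissible once $\lambda\ge C(2n/R)^\beta$. By Lemma \ref{cover}, \eqref{gevcond} holds. So all solutions are of Gevrey class $\beta$ in time.

On the infinite Sierpinski gasket, the heat kernel is bounded above and below by expressions of the form
\[
c_1t^{-\log3/\log5}\exp\big(-c_2(|x-y|^\beta/t)^{1/(\beta-1)}\big),\qquad\beta=\log5/\log2,
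\]
by \cite{BP}, and \eqref{CSA} holds with this $\beta$ by \cite{AB}. Here the order $\beta$ is optimal. Indeed, let $V_1,V_2$ be balls with disjoint closures. The function $1_{\{t>0\}}H_t1_{V_1}$ is a solution outside $\overline{V_1}$; see Section 8.1. If it were of Gevrey class $\beta'\in(1,\beta)$, Taylor's formula at $t=0$ would give
\[
\langle H_t1_{V_1},1_{V_2}\rangle\le\inf_nM^{n+1}(n!)^{\beta'-1}t^n\le C\exp\big(-ct^{-1/(\beta'-1)}\big)
\]
for small $t$. This contradicts the lower bound on the heat kernel.

\subsection{Families of lines}

Let $Y=\{0\}\cup\{1/j:j\ge1\}$ and $X=\R\times Y$. Write $v_j=v(\cdot,1/j)$. Give the $j$th line the measure $e^{-2j}dx$ and the line over $0$ measure zero. For numbers $0\le b_j\le Cj^2$, let
\[
\E(v,v)=\sum_je^{-j}\int_\R\big(|v_j'|^2+b_j^2|v_j|^2\big)\,dx.
\]
The domain consists of all $v\in L^2$ with $v_j\in W^{1,2}(\R)$ for which the sum is finite. This is a local Dirichlet form. Smooth compactly supported functions living on finitely many lines are dense in $\F$. Together with the functions $\phi(x)$, $\phi\in C_c^\infty(\R)$, they span a dense subspace of $C_c(X)$. So the form is regular.

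Let $V=(-1,1)\times Y$ and $W=(-1-r,1+r)\times Y$. Put $\kappa_j=(b_j^2+\lambda e^{-j})^{1/2}$ and $\kappa(\lambda)=\inf_j\kappa_j$. Then
\begin{equation}\label{lines}
r\kappa(\lambda)\le d_\lambda(V,W)\le r\kappa(\lambda)+1.
\end{equation}
For the lower bound, use the profile $\kappa(\lambda)\min(r,(1+r-|x|)_+)$. For the upper bound, test \eqref{adm} with the function equal to $\exp(-\kappa_j\operatorname{dist}(x,[1,1+r]))$ on the $j$th line and to $0$ elsewhere. This gives $D^2/r\le\int_1^{1+r}|\psi_j'|^2dx\le\kappa_j^2r+2\kappa_j$, so $D\le r\kappa_j+1$.

\begin{itemize}
\item[(1)] \emph{Time regularity can fail.} If $b_j=0$, the form is strongly local and $\sigma(V,W)=0$. Explicitly, $u_j(t,x)=e^x\cos(x+2e^jt)$ defines a locally bounded local weak solution with $\partial_tu\notin L^2_\loc$.
\item[(2)] \emph{Every finite gain occurs.} If $b_j=\gamma j$ with $\gamma>0$, then $\kappa(\lambda)\sim\gamma\log\lambda$, so $\sigma(V,W)=\gamma r$.
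\item[(3)] \emph{{\rm(SL)} does not imply {\rm(CO)}.} If $b_j=j^2$, then $\kappa(\lambda)\sim(\log\lambda)^2$. The lower bound in \eqref{lines} also applies to any two concentric intervals times an open and closed subset of $Y$. So (SL) holds by Lemma \ref{cover}. All solutions are smooth in time, though by Theorem \ref{gevrey} no Gevrey class contains them all.

Suppose that $\eta$ is as in (CO), equals $1$ near $(0,0)$, and is supported in $\{|x|\le R\}$. Test with a function that lives on the $j$th line and equals $1$ on $[-R,R]$. For large $j$ this gives $e^{-j}/R\le2RC_2e^{-2j}$, which is impossible.
\end{itemize}

\subsection{The Gaussian bound is not sufficient}

Let $X=(1,2)\times Y$. Give the $j$th line the measure $2^{-j}p_j(x)\,dx$, where $p_j(x)=\exp(-j^x)$. Let
\[
\E(v,v)=\sum_j2^{-j}\int_1^2|v_j'|^2\,dx,\qquad v_j\in W^{1,2}_0(1,2).
\]
As above, this is a regular strongly local Dirichlet form. We show that it satisfies (G) but not (SL).

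Let $V=(1.4,1.6)\times Y$ and $W=(1.2,1.8)\times Y$. Fix $\phi\in C_c^\infty(1,2)$ equal to $1$ on $[1.2,1.8]$. Given $\lambda$, test \eqref{adm} with $\phi$ placed on a line where $\lambda p_j\le1$. This gives $D^2\le\int(|\phi'|^2+|\phi|^2)\,dx$. So $d_\lambda(V,W)$ is bounded, and (SL) fails.

To prove (G), let $1<a<b<2$, $r=(b-a)/2$ and $\epsilon_j=p_j(a+r)$. Let $N_j(t)$ be the norm of $1_{\{x\ge b\}}H_t1_{\{x\le a\}}$ on the $j$th line. On that line, the intrinsic distance between the two sets is $\ell=\int_a^b\sqrt{p_j}\,dx\ge r\sqrt{\epsilon_j}$. The Davies--Gaffney bound $N_j(t)\le e^{-\ell^2/4t}$ (see \cite[Section 3.2]{HS1}) gives
\[
N_j(t)\le\exp(-r^2\epsilon_j/4t).
\]
On the same line, $\sup|H_tg|^2\le\int|(H_tg)'|^2dx\le t^{-1}\int|g|^2p_j\,dx$. Since $p_j$ is nonincreasing,
\[
N_j(t)^2\le p_j(b)/t=\epsilon_j^{\,j^r}/t.
\]
If $\epsilon_j\ge\sqrt t$, the first bound is at most $\exp(-r^2/4\sqrt t)$. If $\epsilon_j<\sqrt t$, the second is at most $t^{j^r/2-1}$, and the least such $j$ tends to infinity as $t\to0$. Hence $\sup_jN_j(t)=O(t^N)$ for every $N$.

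Two disjoint compact subsets of $X$ are a positive distance apart. Partitioning $(1,2)$ into finitely many short intervals and using the symmetry of $H_t$, we obtain (G) for $n=0$. For $n\ge1$, let $F(t)=\langle H_tg_1,g_2\rangle$ with unit vectors $g_i\in L^2(V_i)$. The spectral theorem gives $|F^{(2n)}(t)|\le C_nt^{-2n}$. Now (G) follows from the interpolation inequality
\[
t^n\sup|F^{(n)}|\le C_n\Big(\sup|F|+\big(\sup|F|\cdot t^{2n}\sup|F^{(2n)}|\big)^{1/2}\Big),
\]
where the suprema are taken over $[t,2t]$.

\section{The weak Gaussian bound and other lemmas}

\subsection{The weak Gaussian bound}

\begin{proposition}
{\rm(SL)} implies {\rm(G)}.
\end{proposition}

\begin{proof}
Let $g\in L^2(V_1)$. Put $u(t)=H_tg$ for $t>0$ and $u(t)=0$ for $t\le0$. Since $2\int_0^\infty\E(H_tg,H_tg)\,dt\le\|g\|^2$, we have $u\in L^2_\loc(\R\to\F)$. For $\phi\in\F_0(X\setminus\overline{V_1})$, the function $\langle u(t),\phi\rangle$ has no jump at $0$. So by \eqref{weak}, $u$ is a solution on $\R\times(X\setminus\overline{V_1})$.

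By Theorem \ref{main}, $1_{V_2}u$ is smooth with values in $L^2$. By the closed graph theorem, $g\mapsto1_{V_2}u$ is bounded from $L^2(V_1)$ to $C^{n+N}([-1,1]\to L^2)$. All derivatives vanish at $t=0$, so Taylor's formula gives $\|1_{V_2}\partial_t^nH_tg\|\le Ct^N\|g\|$ for $0<t\le1$.
\end{proof}

\subsection{Other lemmas}

\begin{proof}[Proof of Lemma \ref{local}]
Splitting into real and imaginary parts, and then into positive and negative parts, we may assume $p,q\ge0$. Put $r=p-q$, so that $p=r_+$ and $q=r_-$.

We first treat $\E$. Take $\Phi_n\in C^1(\R)$ vanishing on $(-\infty,0]$, with $0\le\Phi_n'\le1$ and $\Phi_n'\to1$ on $(0,\infty)$. Then $\Phi_n(r)\to p$ and $\Phi_l(-r)\to q$ weakly in $\F$. The chain rule gives $\E(\Phi_n(r),\Phi_l(-r))=0$. Letting $n\to\infty$ and then $l\to\infty$, we get $\E(p,q)=0$.

Now choose real $r_n\in\F\cap C_c(X)$ converging to $r$ in $\F$. The functions $p_n=(r_n-1/n)_+$ and $q_n=(r_n+1/n)_-$ have disjoint compact supports and converge to $p$ and $q$ in $L^2$. Since $p_n-q_n$ is a normal contraction of $r_n$,
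\[
\|p_n\|_1^2+\|q_n\|_1^2=\|p_n-q_n\|_1^2\le\|r_n\|_1^2\longrightarrow\|p\|_1^2+\|q\|_1^2.
\]
So $(p_n,q_n)\to(p,q)$ weakly, and then strongly, in $\F\times\F$. Hence $\fa(p,q)=\lim\fa(p_n,q_n)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twist}]
Fix $\chi\in C_c^1((-1,1))$ with $0\le\chi\le1$ and $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. Put $p_i=\chi(\psi-i)p$ and $q_j=\chi(\psi-j)q$. Only finitely many of these are nonzero. Summing \eqref{mult} gives
\[
\sum_i\|p_i\|_\lambda^2\le C\|p\|_\lambda^2,\qquad\sum_j\|q_j\|_\lambda^2\le C\|q\|_\lambda^2.
\]
If $|i-j|\ge2$, then $p_iq_j=0$. So by Lemma \ref{local},
\[
\fa(e^{-\delta\psi}p,e^{\delta\psi}q)-\fa(p,q)=\sum_{|i-j|\le1}\Big(\fa\big(e^{-\delta(\psi-i)}p_i,\,e^{\delta(\psi-i)}q_j\big)-\fa(p_i,q_j)\Big).
\]
In each term, $p_i$ and $q_j$ vanish where $|\psi-i|\ge2$. On $[-2,2]$, the functions $e^{\pm\delta x}-1$ agree with functions whose $C^1(\R)$ norm is at most $C\delta$. By \eqref{mult},
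\[
\|(e^{-\delta(\psi-i)}-1)p_i\|_\lambda\le C\delta\|p_i\|_\lambda,\qquad\|(e^{\delta(\psi-i)}-1)q_j\|_\lambda\le C\delta\|q_j\|_\lambda.
\]
So each term has modulus at most $CM\delta\|p_i\|_\lambda\|q_j\|_\lambda$. Summing with the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
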